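\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\DD}{\partial\mathcal{D}}
\newcommand{\T}{\overline{\mathcal{T}}_\Lambda}
\newcommand{\TG}{\mathcal{T}_\Gamma}
\newcommand{\E}{\mathcal{E}_\Gamma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ih}{\mathcal{I}_h}
\newcommand{\Jh}{\mathcal{J}_h}
\newcommand{\ud}{u_\odot}
\newcommand{\vd}{v_\odot}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Radius-uniform stability and preconditioning of 3D-1D problems coupled with Lagrange multipliers}
\author{Claude}
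\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an elliptic equation in a three-dimensional body, coupled by a Lagrange multiplier to equations on thin vessels. The problem is known to be well posed for a fixed radius, but the fractional Sobolev norms used for the multiplier do not give estimates that are uniform as the radius tends to zero. We identify an explicit multilevel norm that does. It applies to networks of curved vessels of variable radius, with constants independent of the radii, the material coefficients, the number of vessels and their mutual distances. We then determine the corresponding norm of the finite element problem on an arbitrary shape-regular mesh, and obtain fitted and unfitted schemes that are stable for every ratio of mesh size to radius. The result is a block diagonal preconditioner with uniformly bounded condition number. Its multiplier block is inverted in linear time, apart from a coarse problem that is absent for a single vessel. An explicit example shows that no intersection of weighted fractional Sobolev spaces has this robustness.
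\end{abstract}

\section{Introduction}

This paper is about the stability of the mixed-dimensional system
\begin{subequations}\label{eq:pde}
\begin{align}
-\Delta u+\sigma u+\lambda\delta_\Lambda&=f&&\text{in }\Omega,\\
-d_s(\kappa_\odot d_s\ud)+\sigma_\odot\ud-\lambda&=g&&\text{on }\Lambda,\\
\T u-\ud&=q&&\text{on }\Lambda.
\end{align}
\end{subequations}
Here $\Omega\subset\R^3$, and $\Lambda$ is the centerline of one or several vessels of radius $\eps$. The operator $\T$ averages a function over the boundary of each cross section. The multiplier $\lambda$ is the flux exchanged per unit length, and $\lambda\delta_\Lambda$ stands for $\T^*\lambda$. The bulk conductivity has been scaled to one.

Such models describe wells in a reservoir and capillaries in a tissue. They are used because $\eps$ is too small to be resolved. In addition, a vessel usually conducts much better than its surroundings, and there may be thousands of vessels. Estimates for \eqref{eq:pde} should therefore be uniform in all these parameters, and should allow a mesh size $h\gg\eps$.

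Kuchta, Laurino, Mardal and Zunino \cite{KLMZ} proved that \eqref{eq:pde} is well posed for one vessel, with $\lambda\in H^{-1/2}(\Lambda)$. They also treated a variant whose multiplier lives on the vessel wall $\Gamma$. They proved discrete inf-sup conditions on meshes fitted to $\Gamma$, and analyzed a stabilized unfitted method under hypotheses on macro-patches and on the cross section. A robust preconditioner for the unfitted method was left open. Dimola, Kuchta, Mardal and Zunino \cite{DKMZ} replaced $H^{-1/2}$ by a weighted intersection $H^{-1/2}\cap H^{-1}$. Their preconditioner is robust in all parameters except the radius, and they traced this exception to the inverse trace inequality. An earlier preconditioner based on a fractional Laplacian is in \cite{KMM}. Multipliers with several angular modes are studied in \cite{HZ}, and a method for small holes that is robust in their size is given in \cite{BGLZ}. The recent augmented Lagrangian preconditioners \cite{BFHM,FSPM} take a different route, in which the coupling is added to the bulk block.

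That a logarithm governs traces on a thin tube is classical. Maz'ya and Poborchi \cite{MP} give radius-uniform trace norms for thin straight cylinders. For curved filaments, see the trace inequality in \cite{MOS} and the analysis of the angle-averaged Dirichlet-to-Neumann map in \cite{Ohm}. These works do not concern the finite element problem.

We prove radius-uniform versions of the well-posedness results of \cite{KLMZ}, and we answer the preconditioning questions left by \cite{KLMZ,DKMZ}. Let $\phi_p$ be the dyadic hat functions on $\Lambda$, with width $\ell_p$, and let $\eps_p$ be the radius at the center of $\phi_p$. For one vessel, the bulk part of the Schur complement is uniformly equivalent to
\begin{equation}\label{eq:intro}
\sum_p\frac{(\mu,\phi_p)^2}{\ell_p+\eps_p}.
\end{equation}
For a network one adds a coarse term that describes the interaction between vessels (Theorem \ref{thm:cont}). A finite element mesh cuts the sum off at $\ell_p=h$, up to a weighted $L^2$ term. This holds on every shape-regular mesh (Theorem \ref{thm:disc}), and it reduces discrete stability to a local condition, which we verify for fitted and unfitted schemes. The resulting norm can be inverted exactly by sparse elimination (Theorem \ref{thm:prec}). Sums such as \eqref{eq:intro} are modeled on the multilevel norms of \cite{BPX,Oswald}. Other borrowed ideas are credited where they are used.

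Our subject is stability and conditioning, and we do not derive convergence rates. The variant with a multiplier on $\Gamma$ is treated only at the continuous level. For dense networks the coarse problem grows with the number of vessels, and we solve it directly.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Geometry.}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain containing $n$ vessels. Vessel $i$ is described by an interval $\Lambda_i=(0,S_i)$, a \emph{radius} $\eps(s)$ and a \emph{clearance} $\eta(s)\le S_i$. Both functions are positive and $1$-Lipschitz on $[0,S_i]$. We write $\Lambda$ for the disjoint union of the $\Lambda_i$, and often omit the index $i$.

Each end of a vessel is either \emph{clamped}, that is, on $\partial\Omega$, or \emph{free}. At a free end $s_0$ we prolong $\Lambda_i$ by the length $\eta(s_0)$ and extend $\eps,\eta$ as constants. Calling the resulting open interval $\Lambda_i^+$, we set
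\[
\widehat\NN_i=\{(s,y)\in\Lambda_i^+\times\R^2:\ |y|<\eps(s)+\eta(s)\}.
\]
We make two assumptions, with a fixed constant $L\ge1$.
\begin{enumerate}
\item[(G1)] There are $L$-bi-Lipschitz maps $\Phi_i$ from the closure of $\widehat\NN_i$ into $\overline\Omega$. The \emph{sleeves} $\NN_i=\Phi_i(\widehat\NN_i)\subset\Omega$ are pairwise disjoint. The end disc at a clamped end is mapped into $\partial\Omega$.
\item[(G2)] With $e_\theta=(\cos\theta,\sin\theta)$, the averaging operator is
\[
\T v(s)=\int_0^{2\pi}\omega(s,\theta)\,v\big(\Phi(s,\eps(s)e_\theta)\big)\,d\theta,
\]
where $0\le\omega\le L$, $\int_0^{2\pi}\omega\,d\theta=1$ and $|\partial_s\omega|\le L/\eps(s)$.
\end{enumerate}
We use $(s,y)$ as coordinates on the sleeves, and put $t=|y|-\eps(s)$. The curves $\DD(s)=\Phi(s,\{|y|=\eps(s)\})$, $s\in\Lambda_i$, form the wall $\Gamma_i$, and $\Gamma=\bigcup_i\Gamma_i$. The \emph{outer shell} $\NN^{\rm out}$ consists of the points with $s\in\Lambda$ and $0<t<\eta(s)$.

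For a $C^2$ centerline with circular cross sections, $\Phi$ is given by normal coordinates and $\omega=1/2\pi$. Scaled copies of a star-shaped Lipschitz cross section $\{r<R(\theta)\}$, such as a square, are obtained by composing with $y\mapsto R(\theta)y$. Then $\omega$ is the normalized arclength element. No relation between $\eps$ and $\eta$ is assumed, so vessels may nearly touch, and $\max\eps/\min\eps$ is unrestricted. At a junction the walls must stop before they intersect, typically at a distance of the order of the radius.

\paragraph{The two problems.}
Let $V=H^1_0(\Omega)$, with $\norm{v}_V^2=\norm{\nabla v}^2+\sigma\norm{v}^2$ and $\sigma\ge0$. Norms without a subscript are in $L^2(\Omega)$. Replacing $\eta$ by $\min(\eta,\sigma^{-1/2})$, we may assume that $\sigma\eta^2\le1$.

Let $Y$ consist of the functions in $\prod_iH^1(\Lambda_i)$ that vanish at some prescribed ends and take a common value on prescribed groups of ends, called \emph{junctions}. We give $Y$ the inner product
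\[
a_\odot(\ud,\vd)=\int_\Lambda\kappa_\odot\, d_s\ud\, d_s\vd+\sigma_\odot\ud\vd\,ds .
\]
The coefficients are arbitrary, provided that this inner product induces the $H^1$ topology. On $X=V\times Y$ let $a=(\cdot,\cdot)_V+a_\odot$. Following the terminology of \cite{KLMZ}, \textbf{Problem 3D-1D-1D} and \textbf{Problem 3D-1D-2D} are the saddle point problems for $a$ with the constraint forms
\[
b([v,\vd],\mu)=(\mu,\T v-\vd)_\Lambda,\qquad
b_\Gamma([v,\vd],\mu)=(\mu,\TG v-\E\vd)_\Gamma ,
\]
respectively. Here $\TG$ is the trace on $\Gamma$, and $\E\vd=\vd(s)$ on $\DD(s)$. The setting of \cite{KLMZ} is one vessel with clamped ends, $\sigma=1$, and $\kappa_\odot=\sigma_\odot$ equal to the area of the cross section. Our multiplier on $\Lambda$ is the one of \cite{KLMZ} multiplied by the perimeter $|\DD|\simeq\eps$.

For $\mu\in L^2(\Lambda)$ and subspaces $W\subset V$, $Z\subset Y$ we write
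\[
\norm{\mu}_{W'}=\sup_{v\in W}\frac{(\mu,\T v)}{\norm{v}_V},\qquad
\norm{\mu}_{Z'}=\sup_{\vd\in Z}\frac{(\mu,\vd)}{a_\odot(\vd,\vd)^{1/2}},
\]
with the value $0$ for the zero subspace.

\paragraph{Coarse spaces.}
Let $\rho(x)=\inf\{\eta(s)+|x-x'|:\ s\in\Lambda,\ x'\in\DD(s)\}$. This function is $1$-Lipschitz, and $\rho\le(1+L)\eta(s)$ on $\NN^{\rm out}$. A \emph{coarse space} is a finite-dimensional subspace $V_0\subset V$ such that for every $v\in V$ there is $v_0\in V_0$ with
\begin{equation}\label{eq:coarse}
\norm{v_0}_V+\norm{(v-v_0)/\rho}\le C_0\norm{v}_V .
\end{equation}
We have three examples in mind.
\begin{enumerate}
\item For a single vessel, or for well separated ones, $\eta$ is of order one. Then $V_0=\{0\}$ is a coarse space by the Poincar\'e inequality.
\item For a fixed network of vessels meeting at nonzero angles, $\eta$ can be taken comparable to the distance to the junction points. Then $\rho$ is bounded below by a multiple of this distance. Hardy's inequality $\norm{v/|x-x_0|}\le2\norm{\nabla v}$ shows that $V_0=\{0\}$ is again a coarse space. Now $C_0$ depends on the centerlines, but not on the radii.
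\item For an arbitrary network in a polyhedron, take linear finite elements on a shape-regular mesh of local size at most $\rho$, and let $v_0$ be the Cl\'ement interpolant \cite{Clement}. Then $C_0$ depends only on the shape regularity. This mesh resolves the clearances, but need not resolve the radii.
\end{enumerate}
Reducing $\eta$ to $\min(\eta,\sigma^{-1/2})$ preserves \eqref{eq:coarse} up to a constant factor, because $\sigma^{1/2}\norm{v-v_0}\le\norm{v-v_0}_V$.

\emph{The constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $L$ and $C_0$. In Section \ref{sec:fem} they may also depend on the polynomial degree, on the shape regularity, and on the constants in the hypotheses made there. They never depend on $n$, $S_i$, $\eps$, $\eta$, $\sigma$, $\kappa_\odot$, $\sigma_\odot$ or the mesh sizes.}

\paragraph{Hat functions.}
A \emph{node} $p$ of level $j\ge0$ on vessel $i$ has a width $\ell_p=2^{-j}S_i$ and a position $s_p\in\ell_p\mathbb Z\cap[0,S_i]$ that is not a clamped end. Put
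\[
\phi_p(s)=(1-|s-s_p|/\ell_p)_+,\qquad I_p=(s_p-\ell_p,s_p+\ell_p),\qquad
\PP=\{p:\ \ell_p\le\eta_p/4\}.
\]
A subscript $p$ on a function such as $\eps$ or $\eta$ denotes its value at $s_p$. For $p\in\PP$ we define, on the sleeve of $p$,
\[
\Psi_p=\phi_p(s)\,(1-|t|/\ell_p)_+,\qquad E_p=\{s\in I_p,\ |t|<\ell_p\},
\]
and we extend $\Psi_p$ by zero. Since $\eta\ge3\ell_p$ on $I_p$, the function $\Psi_p$ is Lipschitz, belongs to $V$, and satisfies
\begin{equation}\label{eq:Psi}
\T\Psi_p=\phi_p,\qquad |\nabla\Psi_p|+\sigma^{1/2}|\Psi_p|\lesssim\ell_p^{-1}\mathbf 1_{E_p}.
\end{equation}
The analysis rests on the next two lemmas, which are proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:ext}
For finitely many coefficients $c_p$, $p\in\PP$, the function $G=\sum_p|c_p|\ell_p^{-1}\mathbf 1_{E_p}$ satisfies $\norm{G}^2\lesssim\sum_p(\ell_p+\eps_p)c_p^2$. Moreover, $|E_p\cap B(x,r)|\gtrsim r^3$ whenever $x\in E_p$ and $r\lesssim\ell_p$.
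\end{lemma}

\begin{lemma}\label{lem:dec}
Let $e\in V$, and let $h\ge0$ be $1$-Lipschitz on each $\Lambda_i$. Then $\T e=\sum_{p\in\PP}c_p\phi_p$, where the series, summed by levels, converges in $L^2(\Lambda)$, and
\[
\sum_{p\in\PP}(\ell_p+\eps_p+h_p)c_p^2\lesssim
\int_{\NN^{\rm out}}\Big(1+\frac{h(s)}{|y|}\Big)\Big(|\nabla e|^2+\frac{e^2}{\eta(s)^2}\Big)dx .
\]
\end{lemma}

\section{Analysis of the saddle-point problems}

Let $(X,a)$ and $Q$ be Hilbert spaces, let $b$ be a bilinear form on $X\times Q$, and let $c$ be a symmetric positive semidefinite form on $Q$. Consider the problem of finding $x\in X$ and $\lambda\in Q$ such that
\begin{equation}\label{eq:saddle}
a(x,x')+b(x',\lambda)=F_1(x'),\qquad b(x,\mu)-c(\lambda,\mu)=F_2(\mu)
\end{equation}
for all $x'\in X$ and $\mu\in Q$. We use the standard theory \cite{Brezzi,MW} in the following form.

\begin{lemma}\label{lem:abstract}
Suppose that
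\begin{equation}\label{eq:schur}
\mathcal S(\mu,\mu):=\sup_{x\in X}\frac{b(x,\mu)^2}{a(x,x)}+c(\mu,\mu)\simeq\norm{\mu}_Q^2 .
\end{equation}
Then \eqref{eq:saddle} has a unique solution, and $\norm{x}_X+\norm{\lambda}_Q\simeq\norm{F_1}_{X'}+\norm{F_2}_{Q'}$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:schur} makes $b$ and $c$ bounded. In operator notation, \eqref{eq:saddle} is equivalent to $\mathcal S\lambda=BA^{-1}F_1-F_2$ and $x=A^{-1}(F_1-B^*\lambda)$. The lower bound in \eqref{eq:schur} makes $\mathcal S$ coercive.
\end{proof}

For $c=0$, condition \eqref{eq:schur} says that the continuity constant and the inf-sup constant of $b$ are both of order one. It determines the multiplier norm up to uniform equivalence, so the norms found below cannot be improved.

\subsection{Problem 3D-1D-1D}

\begin{theorem}\label{thm:cont}
For every $\mu\in L^2(\Lambda)$,
\begin{equation}\label{eq:cont}
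\norm{\mu}_{V'}^2\simeq\norm{\mu}_{V_0'}^2+\sum_{p\in\PP}\frac{(\mu,\phi_p)^2}{\ell_p+\eps_p}.
\end{equation}
Let $\norm{\mu}_Q^2$ be the right-hand side of \eqref{eq:cont} plus $\norm{\mu}_{Y'}^2$, and let $Q$ be the completion of $L^2(\Lambda)$ in this norm. Then Problem 3D-1D-1D satisfies \eqref{eq:schur} with $c=0$. Hence it is well posed on $X\times Q$, uniformly in all parameters.
\end{theorem}

\begin{proof}
Take $c_p=(\mu,\phi_p)/(\ell_p+\eps_p)$ on a finite subset of $\PP$, and put $\Sigma=\sum(\ell_p+\eps_p)c_p^2$ and $v=\sum c_p\Psi_p$. By \eqref{eq:Psi} and Lemma \ref{lem:ext}, $(\mu,\T v)=\Sigma$ and $\norm{v}_V^2\lesssim\Sigma$. Thus $\Sigma\lesssim\norm{\mu}_{V'}^2$. Since also $\norm{\mu}_{V_0'}\le\norm{\mu}_{V'}$, the lower bound for $\norm{\mu}_{V'}$ follows.

Conversely, write $v\in V$ as $v_0+e$ according to \eqref{eq:coarse}. Apply Lemma \ref{lem:dec} to $e$ with $h=0$. Because $\rho\lesssim\eta$ on $\NN^{\rm out}$, we obtain $\sum(\ell_p+\eps_p)c_p^2\lesssim\norm{v}_V^2$. The Cauchy--Schwarz inequality in
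\[
(\mu,\T v)=(\mu,\T v_0)+\sum_pc_p(\mu,\phi_p)
\]
gives the upper bound. Finally, $\sup_x b(x,\mu)^2/a(x,x)=\norm{\mu}_{V'}^2+\norm{\mu}_{Y'}^2$.
\end{proof}

\subsection{Problem 3D-1D-2D}

Let $H^1_D(\Gamma)$ consist of the $H^1$ functions on $\Gamma$ that vanish at the clamped ends. Let $\norm{\cdot}_{1/2,\Gamma}$ be the spectral interpolation norm halfway between $L^2(\Gamma)$ and $H^1_D(\Gamma)$, and let $\norm{\cdot}_{-1/2,\Gamma}$ be its dual. For clamped ends these are the norms of \cite{KLMZ}. For a function $\xi$ on $\Gamma$, let $\bar\xi=\int\omega\xi\,d\theta$ and $\Pi\xi=\xi-\E\bar\xi$. Then $\Pi$ is a projection. A multiplier $\mu\in L^2(\Gamma)$ has a line density $\E^*\mu\in L^2(\Lambda)$ and a fluctuation $\Pi^*\mu$. The next result shows that the usual norm is correct for the fluctuation.

\begin{theorem}\label{thm:2d}
Assume that $\eps\le L\eta$. Then Problem 3D-1D-2D satisfies \eqref{eq:schur} on the completion of $L^2(\Gamma)$ in the norm
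\[
\big(\norm{\E^*\mu}_Q^2+\norm{\Pi^*\mu}_{-1/2,\Gamma}^2\big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Expansion in eigenfunctions gives
\begin{equation}\label{eq:half}
\norm{\xi}_{1/2,\Gamma}^2=\min\int_0^\infty\norm{\partial_tW}_{L^2(\Gamma)}^2+\norm{W}_{H^1(\Gamma)}^2\,dt ,
\end{equation}
where the minimum is over all $W(t)\in H^1_D(\Gamma)$ with $W(0)=\xi$. For a function $W(s,\theta,t)$, put
\[
|W|_\#^2=\int_{0<t<\eps/2L}\big(|\partial_sW|^2+|\partial_tW|^2+\eps^{-2}|\partial_\theta W|^2\big)\,\eps\,ds\,d\theta\,dt,
\qquad RW=(1-2Lt/\eps)_+\Pi W .
\]
Up to uniform constants, $|W|_\#^2$ is the Dirichlet integral over this layer, both for the product metric in \eqref{eq:half} and for the metric of the sleeve. We have $\int\partial_s\omega\,d\theta=0$ and $|\partial_s\omega|\le L/\eps$. Hence Poincar\'e's inequality in $\theta$ yields
\begin{equation}\label{eq:R}
|RW|_\#^2+\int\eps^{-2}(RW)^2\,\eps\,ds\,d\theta\,dt\lesssim|W|_\#^2 .
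\end{equation}

First let $W$ be the restriction of $v\in V$ to the layer. Then $RW$ is admissible in \eqref{eq:half}, and therefore
\begin{equation}\label{eq:fluct}
\norm{\Pi\TG v}_{1/2,\Gamma}\lesssim\norm{v}_V .
\end{equation}
Next let $W$ be the minimizer in \eqref{eq:half} for a given $\xi$. Reflect $RW$ evenly in $t$. At each free end $s_0$, reflect it also in $s$, and cut it off over the length $\eps(s_0)/2L$. The result is a function $v\in V$, supported in the closed sleeves, with $\TG v=\Pi\xi$. By \eqref{eq:R} and $\sigma\eps^2\le L^2$, it satisfies $\norm{v}_V\lesssim\norm{\xi}_{1/2,\Gamma}$.

Now let $\beta=\sup_{v\in V}(\mu,\TG v)_\Gamma/\norm{v}_V$. The lifting just constructed gives $\norm{\Pi^*\mu}_{-1/2,\Gamma}\lesssim\beta$. In the identity
\[
(\mu,\TG v)_\Gamma=(\E^*\mu,\T v)_\Lambda+(\Pi^*\mu,\Pi\TG v)_\Gamma ,
\]
the last term is at most a constant times $\norm{\Pi^*\mu}_{-1/2,\Gamma}\norm{v}_V$, by \eqref{eq:fluct}. Consequently $\beta\simeq\norm{\E^*\mu}_{V'}+\norm{\Pi^*\mu}_{-1/2,\Gamma}$. The supremum in \eqref{eq:schur} equals $\beta^2+\norm{\E^*\mu}_{Y'}^2$, so Theorem \ref{thm:cont} concludes the proof.
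\end{proof}

\section{Finite element discretization}\label{sec:fem}

Let $\Omega$ be a polyhedron with a shape-regular tetrahedral mesh. The mesh need not be quasi-uniform or related to the vessels. Its closed elements $K$ have diameters $h_K$. Let $V_h\subset V$ be the Lagrange space of degree $k\ge1$, and let $Y_h\subset Y$ and $Q_h\subset L^2(\Lambda)$ be finite-dimensional. The discrete Problem 3D-1D-1D is \eqref{eq:saddle} on $(V_h\times Y_h)\times Q_h$, with a stabilization $c=c_h$ that may be zero. Its Schur complement is
\[
\mathcal S_h(\mu,\mu)=\norm{\mu}_{V_h'}^2+\norm{\mu}_{Y_h'}^2+c_h(\mu,\mu).
\]

Let $\tilde h$ be the continuous piecewise linear function whose value at a vertex is the largest diameter of the adjacent elements. Then $\tilde h\simeq h_K$ on $K$, and $\tilde h$ has Lipschitz constant $\lesssim1$. Fix a function $h$ on $\Lambda$ with
\[
h(s)\simeq\max_{\DD(s)}\tilde h,\qquad|h'|\le1/4 .
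\]
A small multiple of this maximum will do, and on a quasi-uniform mesh $h$ can be constant. Let $m_K$ be the number of walls $\Gamma_i$ that meet $K$, and let $m(s)=\max\{m_K:K\cap\DD(s)\ne\emptyset\}$. For one vessel, $m=1$. We define
\[
w=\frac{mh}{h+\eps},\qquad\norm{\mu}_w^2=\int_\Lambda w\mu^2ds,\qquad\PP_h=\{p\in\PP:\ \ell_p\ge h_p\}.
\]
We write $\Ih$ for piecewise linear nodal interpolation, and $\Jh:V\to V_h$ for the Cl\'ement operator with zero boundary values. The latter satisfies
\begin{equation}\label{eq:clement}
\norm{\Jh v}_V+\norm{(v-\Jh v)/\tilde h}\lesssim\norm{v}_V .
\end{equation}
The discrete coarse space is $V_{0,h}=\Jh V_0$.

\subsection{The discrete Schur complement}

Let $\nu_i$ be the image of the measure $ds\,d\theta$ on $\Gamma_i$, and let $x\in\DD(s)\subset\Gamma_i$. By (G1), the points of $\Gamma_i$ within distance $r$ of $x$ have parameters in an $s$-interval of length $2Lr$ and in a $\theta$-interval of length $\lesssim\min(1,r/\eps(s))$. Hence
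\begin{equation}\label{eq:growth}
\nu_i(\overline B(x,r))\lesssim\frac{r^2}{r+\eps(s)} .
\end{equation}

\begin{lemma}\label{lem:trace}
If $z$ is continuous and $|z|\le z_K$ on each $K$, then $\norm{\T z}_{1/w}^2\lesssim\sum_Kh_Kz_K^2$.
\end{lemma}

\begin{proof}
By (G2), $\norm{\T z}_{1/w}^2\lesssim\sum_Kz_K^2\sum_i\int_Kw^{-1}d\nu_i$. If $K$ meets $\DD(s)$, then $w(s)^{-1}\lesssim(h_K+\eps(s))/(m_Kh_K)$. The quantity $h_K+\eps(s)$ varies by a bounded factor on $K\cap\Gamma_i$. Thus \eqref{eq:growth} gives $\int_Kw^{-1}d\nu_i\lesssim h_K/m_K$, and only $m_K$ indices $i$ contribute.
\end{proof}

\begin{lemma}\label{lem:interp}
If $v=\sum_{p\in\PP_h}c_p\Psi_p$, then
\[
\norm{\Ih v}_V^2+\norm{\T(v-\Ih v)}_{1/w}^2\lesssim\sum_p(\ell_p+\eps_p)c_p^2 .
\]
\end{lemma}

\begin{proof}
Let $g_K$ be the sum of $|c_p|/\ell_p$ over those $p$ for which $E_p$ meets $K$. By \eqref{eq:Psi}, on $K$ we have
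\[
|\nabla\Ih v|+\sigma^{1/2}|\Ih v|\lesssim g_K,\qquad|v-\Ih v|\lesssim h_Kg_K .
\]
By Lemma \ref{lem:trace}, it suffices to bound $\sum_K|K|g_K^2$.

Every point of $E_p$ is within distance $\lesssim\ell_p$ of $\DD(s_p)$, where $\tilde h\lesssim h_p\le\ell_p$. Hence $h_K\lesssim\ell_p$ whenever $K$ meets $E_p$. By Lemma \ref{lem:ext}, $E_p$ then fills a fixed fraction of $B(x,2h_K)$ for every $x\in K$. So $g_K\lesssim\mathcal MG(x)$ on $K$, where $\mathcal M$ is the Hardy--Littlewood maximal operator and $G$ is as in Lemma \ref{lem:ext}. Therefore $\sum_K|K|g_K^2\lesssim\norm{\mathcal MG}^2\lesssim\norm{G}^2$, and Lemma \ref{lem:ext} applies.
\end{proof}

\begin{theorem}\label{thm:disc}
On every shape-regular mesh, and for every $\mu\in L^2(\Lambda)$,
\begin{equation}\label{eq:disc}
\norm{\mu}_{V_h'}^2+\norm{\mu}_w^2\simeq
\norm{\mu}_{V_{0,h}'}^2+\sum_{p\in\PP_h}\frac{(\mu,\phi_p)^2}{\ell_p+\eps_p}+\norm{\mu}_w^2 .
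\end{equation}
Moreover,
\begin{equation}\label{eq:log}
\norm{\mu}_{V'}^2\lesssim\norm{\mu}_{V_h'}^2+\int_\Lambda m\log(1+h/\eps)\,\mu^2ds .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Lower bound in \eqref{eq:disc}.} Let $\Sigma$ be the sum over $\PP_h$ in \eqref{eq:disc}. Take $c_p=(\mu,\phi_p)/(\ell_p+\eps_p)$ in Lemma \ref{lem:interp}. Then
\begin{equation}\label{eq:verf}
\Sigma=(\mu,\T\Ih v)+(\mu,\T(v-\Ih v))\lesssim\big(\norm{\mu}_{V_h'}+\norm{\mu}_w\big)\Sigma^{1/2}.
\end{equation}
Also $\norm{\mu}_{V_{0,h}'}\le\norm{\mu}_{V_h'}$.

\emph{Upper bound in \eqref{eq:disc}.} Let $v\in V_h$ with $\norm{v}_V=1$, and take $v_0$ from \eqref{eq:coarse}. Put
\[
e=v-\Jh v_0\in V_h,\qquad H=\rho+\tilde h,\qquad\zeta=\rho/H .
\]
By \eqref{eq:coarse} and \eqref{eq:clement}, $\norm{\Jh v_0}_V+\norm{\nabla e}+\norm{e/H}\lesssim1$. The function $H$ varies by a bounded factor on each element. Inverse estimates therefore give
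\[
\sum_K|K|F_K^2\lesssim1,\qquad F_K:=\sup_K\big(|\nabla e|+|e|/H\big).
\]
We split $v=\Jh v_0+(1-\zeta^2)e+\zeta^2e$. The first part contributes $\lesssim\norm{\mu}_{V_{0,h}'}$ to $(\mu,\T v)$. The second part is $\lesssim h_KF_K$ on $K$, so by Lemma \ref{lem:trace} it contributes $\lesssim\norm{\mu}_w$.

For the third part, we use $|\nabla\zeta|\lesssim1/H$ and $\rho\lesssim\eta$ to get
\[
|\nabla(\zeta^2e)|+|\zeta^2e|/\eta\lesssim\zeta F_K\qquad\text{on }K\cap\NN^{\rm out}.
\]
We claim that
\begin{equation}\label{eq:claim}
\int_{K\cap\NN^{\rm out}}\Big(1+\frac{h(s)}{|y|}\Big)\zeta^2dx\lesssim|K| .
\end{equation}
A point of $\NN^{\rm out}$ is within distance $2L|y|$ of every point of $\DD(s)$, so $h(s)\lesssim h_K+|y|$. Also
\[
\zeta^2h_K\lesssim\min(\rho,\tilde h)\lesssim d(s):=\min(\eta(s),h_K).
\]
The integrand in \eqref{eq:claim} is thus $\lesssim1+d(s)/|y|$, and we need only consider the region $|y|<d(s)$. The integral of $d/|y|$ over the disc $\{|y|<d\}$ is twice its area. This region therefore contributes at most a constant times the total volume swept by those discs $\Phi_i(s,\{|y|<d(s)\})$ that meet $K$. The discs lie in disjoint sleeves and within distance $2Lh_K$ of $K$. Their total volume is thus $\lesssim|K|$, which proves \eqref{eq:claim}.

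Lemma \ref{lem:dec} now gives $\T(\zeta^2e)=\sum_{\PP}c_p\phi_p$ with $\sum(\ell_p+\eps_p+h_p)c_p^2\lesssim1$. Hence
\[
(\mu,\T(\zeta^2e))^2\lesssim\Sigma+\sum_{p\in\PP,\ \ell_p<h_p}\frac{(\mu,\phi_p)^2}{\eps_p+h_p}.
\]
If $\ell_p<h_p$ and $s\in I_p$, then $\ell_p\le\frac43h(s)$ and $\eps(s)+h(s)\lesssim\eps_p+h_p$. We use $(\mu,\phi_p)^2\le\ell_p\int_{I_p}\mu^2$ and sum the geometric series of widths. The last sum is then $\lesssim\int_\Lambda h(h+\eps)^{-1}\mu^2\le\norm{\mu}_w^2$.

\emph{Proof of \eqref{eq:log}.} By density, let $v\in C_c^\infty(\Omega)$, and put $e=v-\Jh v$. By \eqref{eq:clement} it suffices to estimate $(\mu,\T e)$. The restriction of $e$ to $K$ has a compactly supported extension to $\R^3$ whose Dirichlet integral is
\[
\lesssim D_K^2:=\norm{\nabla e}_{L^2(K)}^2+h_K^{-2}\norm{e}_{L^2(K)}^2 ,
\]
and $\sum_KD_K^2\lesssim\norm{v}_V^2$. The norm of a positive measure, as a functional on the Dirichlet space, is a multiple of the square root of its Newtonian energy. Thus
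\[
\Big(\int_K|e\mu|\,d\nu_i\Big)^2\lesssim D_K^2\int_K\!\int_K\frac{|\mu(s)\mu(s')|}{|x-x'|}\,d\nu_i(x)\,d\nu_i(x')
\lesssim D_K^2\int_K\mu^2\log\Big(1+\frac{h_K}{\eps}\Big)d\nu_i .
\]
In the last step we used $2|\mu(s)\mu(s')|\le\mu(s)^2+\mu(s')^2$, and then \eqref{eq:growth}, which gives
\[
\int_K\frac{d\nu_i(x')}{|x-x'|}\lesssim\frac{h_K}{h_K+\eps(s)}+\int_0^{h_K}\frac{dr}{r+\eps(s)}\lesssim\log\Big(1+\frac{h_K}{\eps(s)}\Big).
\]
Now sum over the $m_K$ relevant indices $i$, and then over $K$, using the Cauchy--Schwarz inequality both times.
\end{proof}

Define $\norm{\mu}_{Q_h}^2$ as the right-hand side of \eqref{eq:disc} plus $\norm{\mu}_{Y_h'}^2+c_h(\mu,\mu)$. Theorem \ref{thm:disc} states that $\mathcal S_h+\norm{\cdot}_w^2\simeq\norm{\cdot}_{Q_h}^2$. As in Verf\"urth's argument for the Stokes problem \cite{Verfurth}, only a weighted $L^2$ estimate remains to be checked.

\begin{corollary}\label{cor:disc}
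We have $\mathcal S_h\simeq\norm{\cdot}_{Q_h}^2$ on $Q_h$ if and only if
\begin{equation}\label{eq:local}
\norm{\mu}_w^2\lesssim\mathcal S_h(\mu,\mu)\qquad\text{for all }\mu\in Q_h .
\end{equation}
In that case the discrete problem is uniformly well posed, in the sense of Lemma \ref{lem:abstract}. If in addition $h\lesssim\eps$, then $\norm{\mu}_{V'}\lesssim\norm{\mu}_{Q_h}$ by \eqref{eq:log}.
\end{corollary}

\subsection{Meshes fitted to the wall}

The following proposition covers the conforming 3D-1D-1D method of \cite{KLMZ}.

\begin{proposition}
Suppose that $\overline\Gamma$ is a union of faces, and that $m=1$. Suppose that $h\lesssim\eta$ is constant on each vessel and comparable to the diameter of every element meeting its wall. Let $Q_h=|\DD|\,Z_h$, where $\E q$ is the trace of a function in $V_h$ for every $q\in Z_h$. Then \eqref{eq:local} holds with $c_h=0$.
\end{proposition}

\begin{proof}
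Let $\mu=|\DD|q$. Let $v\in V_h$ equal $h\E q$ on $\Gamma$ and vanish at all other Lagrange nodes. Scaling and $\sigma h^2\lesssim1$ give $\norm{v}_V^2\lesssim\int_\Lambda h\eps q^2$. Moreover, $(\mu,\T v)\simeq\int_\Lambda h\eps q^2\gtrsim\norm{\mu}_w^2$.
\end{proof}

\subsection{Unfitted meshes}

The first scheme needs no hypothesis on the meshes or on the multiplier space. Its penalty has the form of Peaceman's well correction \cite{Peaceman}.

\begin{proposition}\label{prop:log}
Let $Q_h$ be arbitrary and $c_h(\lambda,\mu)=\int_\Lambda m\log(1+h/\eps)\lambda\mu\,ds$. Then \eqref{eq:local} holds, and $\norm{\mu}_{V'}\lesssim\norm{\mu}_{Q_h}$ for all values of $h/\eps$.
\end{proposition}

\begin{proof}
Use $x/(1+x)\le\log(1+x)$ and \eqref{eq:log}.
\end{proof}

\begin{remark}
The logarithm is necessary for the last assertion. Fix one vessel, the meshes and $a_\odot$, and let a constant radius tend to zero. For $\mu=1$, each level with $\eps<\ell_p\le\min\eta/4$ contributes $\simeq S_1$ to \eqref{eq:cont}. So $\norm{1}_{V'}^2$ grows like $|\log\eps|$, while $\norm{1}_{V_h'}$ and $\norm{1}_{Y_h'}$ stay bounded. Any scheme with $1\in Q_h$ that controls the continuous norm uniformly must therefore have $c_h(1,1)$ of order at least $|\log\eps|$.
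\end{remark}

Schemes that do not penalize constants can still be uniformly stable in the norm $\norm{\cdot}_{Q_h}$. To describe them, take a small $\delta>0$ and a function $\bar h\ge h$ with $|\bar h'|\le\delta$. One choice is $\bar h(s)=\sup_{s'}(h(s')-\delta|s-s'|)$, which equals $h$ when $h$ is constant. Put
\[
\bar w=\frac{m\bar h}{\bar h+\eps}\ge w,\qquad
\Lambda^\sharp=\{\bar h>\delta\eta\},\qquad
c^\sharp(\lambda,\mu)=\int_{\Lambda^\sharp}\bar w\lambda\mu\,ds .
\]
The term $c^\sharp$ acts only where the mesh does not resolve the clearance. For a single vessel it vanishes once the mesh size is below a threshold independent of $\eps$.

\begin{proposition}\label{prop:jump}
For a sufficiently small $\delta\simeq1$, condition \eqref{eq:local} holds in both of the following cases.
\begin{enumerate}
\item[(a)] $Q_h$ consists of the piecewise constants on an arbitrary partition of $\Lambda$, with interior breakpoints $z$, and
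\[
c_h(\lambda,\mu)=c^\sharp(\lambda,\mu)+\sum_z\frac{\bar h(z)^3}{(\bar h(z)+\eps(z))\,d_z}\,[\lambda]_z[\mu]_z .
\]
Here $[\cdot]_z$ is the jump, and $d_z>0$ are numbers with $\sum_{|z-s|\le\bar h(s)}d_z\lesssim\bar h(s)$ for all $s$.
\item[(b)] $Q_h$ consists of piecewise polynomials of degree at most $k$, we have $\bar h\le\delta|J|$ on each cell $J$ of the partition, and $c_h=c^\sharp$.
\end{enumerate}
\end{proposition}

In (a) one can always take for $d_z$ the smaller of $\bar h(z)$ and the mean length of the two adjacent cells. If there are boundedly many breakpoints per length $\bar h$, one can take $d_z=\bar h(z)$. On a quasi-uniform mesh the jump weight is then $h^2/(h+\eps)$. This is the method of \cite{KLMZ}, based on Burman's stabilization \cite{Burman}, with a different scaling. Written for line densities, the weight in \cite{KLMZ} is of order $h^3/\eps^2$, which agrees with ours only when $h\simeq\eps$.

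\begin{proof}
Let $p\in\PP_h$. By (G1), the distance from $E_p$ to $\Omega\cap\partial\NN_i$ is $\gtrsim\eta_p$, where $\NN_i$ is the sleeve of $p$. Elements meeting $E_p$ have diameter $\lesssim\ell_p$. We can thus fix $c_1\in(0,1/4]$ such that, if $\ell_p\le c_1\eta_p$, these elements lie in $\overline{\NN_i}$ and meet no other wall.

We shall choose a large number $A$, and then $\delta$ small in terms of $A$. In this proof the constants in $\lesssim$ are independent of both. Put
\[
\mathcal A=\{p:\ A\bar h_p\le\ell_p\le8A\bar h_p,\ \ell_p\le c_1\eta_p\}\subset\PP_h,\qquad
\Sigma=\sum_{p\in\mathcal A}\frac{(\mu,\phi_p)^2}{\ell_p+\eps_p}.
\]

\emph{Step 1.} Let $p\in\mathcal A$, and suppose that an element meets both $E_p$ and $\DD(s)$. Then $s$ is on the vessel of $p$, and $|s-s_p|\le\ell_p+C\bar h(s)$. For $A$ large and $\delta$ small, this forces $|s-s_p|\le2\ell_p$. On this interval $\bar h\simeq\ell_p/A$, so these intervals have bounded overlap. Outside the interval $\T(\Psi_p-\Ih\Psi_p)$ vanishes, and inside it is $\lesssim\bar h_p/\ell_p$. For $v=\sum_{\mathcal A}c_p\Psi_p$ we obtain
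\[
\norm{\T(v-\Ih v)}_{1/\bar w}^2\lesssim\sum_{\mathcal A}c_p^2\,\ell_p\,\frac{\ell_p+\eps_p}{\bar h_p}\,\frac{\bar h_p^2}{\ell_p^2}\le A^{-1}\sum_{\mathcal A}(\ell_p+\eps_p)c_p^2 .
\]
Repeating \eqref{eq:verf} with this bound gives
\begin{equation}\label{eq:step1}
\Sigma\lesssim\norm{\mu}_{V_h'}^2+A^{-1}\norm{\mu}_{\bar w}^2 .
\end{equation}

\emph{Step 2.} Let $s\notin\Lambda^\sharp$, and choose the level whose width satisfies $2A\bar h(s)\le\ell<4A\bar h(s)$. For small $\delta$, all nodes of this level within distance $(k+3)\ell$ of $s$ belong to $\mathcal A$. In particular $m(s)=1$, so $\bar w(s)\lesssim\ell_p/(\ell_p+\eps_p)$ for all these nodes.

In case (a), choose one of them with $s\in I_p$. Then
\[
\mu(s)^2\lesssim\ell^{-2}(\mu,\phi_p)^2+\Big(\sum_{z\in I_p}|[\mu]_z|\Big)^2
\lesssim\ell^{-2}(\mu,\phi_p)^2+C_A\bar h(s)\sum_{z\in I_p}\frac{[\mu]_z^2}{d_z}.
\]
In case (b), the cell containing $s$ has length at least $(k+3)\ell$. It therefore contains the supports of $k+1$ consecutive hats among those considered. Convolution with a hat is a bijection on the polynomials of degree at most $k$, so the moments against these hats determine $\mu$ on the cell. By scaling, $\mu(s)^2\lesssim\ell^{-2}\sum(\mu,\phi_p)^2$, summed over these hats.

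In both cases multiply by $\bar w(s)$ and integrate. Each node $p$ is used only for $s$ in a set of length $\lesssim\ell_p$, and each breakpoint $z$ only for $s$ in a set of length $\lesssim A\bar h(z)$. Adding the integral over $\Lambda^\sharp$, we get
\[
\norm{\mu}_{\bar w}^2\lesssim\Sigma+C_A\,c_h(\mu,\mu).
\]
We insert \eqref{eq:step1} and fix $A$ so large that the term $A^{-1}\norm{\mu}_{\bar w}^2$ can be absorbed. Since $w\le\bar w$, this proves \eqref{eq:local}.
\end{proof}

\subsection{Preconditioning}

Let $Y_h$ and $Q_h$ be piecewise polynomial spaces of bounded degree with their usual local bases, multiplied by $|\DD|$ for $Q_h$ in the fitted case. Their partitions are arbitrary and need not be related. Let $\mathsf A_\Omega$, $\mathsf A_\odot$ and $\mathsf P$ be the matrices of $\norm{\cdot}_V^2$, $a_\odot$ and $\norm{\cdot}_{Q_h}^2$. Put
\[
N=\dim Q_h+\dim Y_h+\#\PP_h,\qquad N_0=\dim V_{0,h}+\#\{\text{junctions}\}.
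\]
For $p\in\PP_h$ we have $h\le\frac54\ell_p$ on $I_p$. Summing over the levels gives $\#\PP_h\lesssim\int_\Lambda ds/h$. For one vessel, this is at most a constant times the number of elements that meet $\Gamma$.

\begin{theorem}\label{thm:prec}
For each scheme in this section, the saddle point matrix preconditioned by $\operatorname{diag}(\mathsf A_\Omega,\mathsf A_\odot,\mathsf P)^{-1}$ has condition number $\lesssim1$.

If $N_0=0$, as for a single vessel, then $\mathsf P^{-1}$ can be set up and applied exactly in $O(N)$ arithmetic operations. In general, one application costs $O(N+N_0^2)$ operations and two products with the coarse coupling matrix or its transpose. The setup costs $O((1+N_0)N+N_0^3)$ operations and $O(N_0)$ such products.
\end{theorem}

The count starts from the assembled local integrals. It excludes the construction of the elimination order, which depends only on the supports of the one-dimensional basis functions. The block $\mathsf A_\Omega$ does not involve the vessels, and may be replaced by any spectrally equivalent operator, such as a multigrid cycle.

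\begin{proof}
The bound on the condition number is Lemma \ref{lem:abstract} combined with Corollary \ref{cor:disc}. The operation count is proved in Appendix \ref{app:solver}.
\end{proof}

\section{A benchmark with an explicit spectrum}

Let $\Omega=(0,1)\times\{|y|<1\}$ contain one straight circular vessel on its axis, with clamped ends and constant radius $\eps\le1/2$. Take $\sigma=1$, $Y=H^1_0(0,1)$ and $\kappa_\odot=\sigma_\odot=\kappa\pi\eps^2$. The problem of \cite{KLMZ} has $\kappa=1$. All forms below are diagonal in the basis $\mu_j=\sqrt2\sin(j\pi s)$.

Put $\xi_j=(1+\pi^2j^2)^{1/2}$ and $x=\eps\xi_j$. Separation of variables, with the modified Bessel function $I_0(r)\simeq e^r(1+r)^{-1/2}$, gives
\[
\norm{\mu_j}_{V'}^2=\frac{I_0(x)^2}{2\pi}\int_\eps^1\frac{dr}{rI_0(r\xi_j)^2}
\simeq\int_0^{(1-\eps)\xi_j}e^{-2\tau}\,\frac{1+x+\tau}{1+x}\,\frac{d\tau}{x+\tau}.
\]
The range $0<\tau<1$ contributes $\simeq\log(1+1/x)$. The rest contributes $\lesssim1/(1+x)\le\log(1+1/x)$. Therefore
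\begin{equation}\label{eq:symbol}
\norm{\mu_j}_{V'}^2\simeq\log\Big(1+\frac1{\eps j}\Big),\qquad
\mathcal S(\mu_j,\mu_j)\simeq\log\Big(1+\frac1{\eps j}\Big)+\frac1{\kappa\eps^2j^2}.
\end{equation}

\subsection*{Comparison with fractional norms}

\emph{The lifting.} The inf-sup proof in \cite{KLMZ} invokes a lifting from $H^{1/2}_{00}(\Gamma)$ whose norm is independent of the radius. No such lifting exists. Indeed, $\norm{\E\mu_1}_{1/2,\Gamma}^2\simeq\eps$, while every $v$ with trace $\E\mu_1$ satisfies $1=(\mu_1,\T v)\le\norm{\mu_1}_{V'}\norm{v}_V$. So every lifting has norm $\gtrsim(\eps|\log\eps|)^{-1/2}$. This does not affect well-posedness for a fixed radius. A dependence on the radius was already pointed out in \cite{DKMZ}, using a two-dimensional model.

\emph{The norm $H^{-1/2}$.} For line densities, the squared multiplier norm of \cite{KLMZ} has symbol $\simeq1/(\eps j)$. Let $\kappa=1$, and compare this with \eqref{eq:symbol} at $j=1$ and at $j\simeq1/\eps$. The preconditioned Schur complement has condition number $\gtrsim1/\eps$.

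\emph{Intersections of fractional spaces.} Let $\kappa=\eps^{-2}$, so that $\mathcal S(\mu_j,\mu_j)\simeq\log(1+1/(\eps j))$. Consider a squared norm with symbol given by a finite sum $\sum_la_l\xi_j^{-2\alpha_l}$. The weights $a_l>0$ and the real exponents $\alpha_l$ may depend on $\eps$. The norm of \cite{DKMZ} is of this form. If some $\alpha_l<1/2$, letting $j\to\infty$ shows that the condition number is infinite. Otherwise, the symbol decreases by a factor $\gtrsim1/\eps$ between $j=1$ and $j\simeq1/\eps$, whereas that of $\mathcal S$ decreases by a factor $\simeq|\log\eps|$. In every case the condition number is $\gtrsim(\eps|\log\eps|)^{-1}$. With the norm of Theorem \ref{thm:cont}, it is bounded for all $\eps$ and $\kappa$.

\appendix

\section{Proofs of Lemmas \ref{lem:ext} and \ref{lem:dec}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
A point lies in at most two sets $E_p$ of each level, and only in those with $\ell_p>|t|$. Hence $\sum_p(|t|/\ell_p)^{1/2}\mathbf 1_{E_p}\lesssim1$. By the Cauchy--Schwarz inequality,
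\[
G^2\lesssim\sum_pc_p^2\ell_p^{-2}(\ell_p/|t|)^{1/2}\mathbf 1_{E_p}.
\]
On $E_p$ the volume element is $\simeq|y|\,ds\,dt\,d\theta$, with $|y|\lesssim\ell_p+\eps_p$. The integral of $(\ell_p/|t|)^{1/2}$ over $E_p$ is therefore $\lesssim\ell_p^2(\ell_p+\eps_p)$, which proves the first claim.

For the second claim we may work in the reference coordinates, with $r\le\ell_p$. Starting from a point of $E_p$, move $s$ towards $s_p$ by at most $r/2$, and move $t$ towards $0$ by at most $r$, keeping $\theta$ fixed. In this way we reach a point, at distance $\lesssim r$, with $|s-s_p|\le\ell_p-r/2$ and $|t|\le\ell_p-r/2$. The open ball of radius $r/4$ around it lies in $E_p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
We treat one vessel. The first step is a reduction to the half strip $\Lambda_i\times(0,\infty)$. With $r=\eps(s)+t$, put
\[
\omega_t=\frac1{2\pi}+\frac{\eps}{r}\Big(\omega-\frac1{2\pi}\Big),\qquad
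U(s,t)=\Big(1-\frac{14t}{\eta(s)}\Big)_+\int_0^{2\pi}\omega_t\,e\big(\Phi(s,re_\theta)\big)\,d\theta .
\]
Then $U(\cdot,0)=\T e$, and $U$ vanishes at clamped ends. By (G2), $\omega_t$ is bounded, $|\nabla_{s,t}\omega_t|\lesssim1/r$, and $\int\nabla_{s,t}\omega_t\,d\theta=0$. In the term containing $\nabla\omega_t$ we may thus subtract from $e$ its mean over the circle of radius $r$, and apply Poincar\'e's inequality on this circle. This gives $|\nabla U|^2\lesssim\int(|\nabla e|^2+e^2/\eta^2)\,d\theta$. Since $dx\simeq r\,ds\,dt\,d\theta$, the integral
\begin{equation}\label{eq:U}
\iint\big(t+\eps(s)+h(s)\big)|\nabla U|^2\,ds\,dt
\end{equation}
is bounded by a constant times the right-hand side of the lemma.

For every node $p$, let $a_p$ be the mean of $U$ over $(I_p\cap\Lambda_i)\times(\ell_p/2,\ell_p)$. Let $U_j=\sum a_p\phi_p$, summed over the nodes of level $j$. Then $U_0=0$, because $\eta\le S_i$. With $\ell=2^{-j}S_i$, the scaled trace and Poincar\'e inequalities, and Friedrichs' inequality next to a clamped end, give
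\[
\norm{U_j-U(\cdot,0)}_{L^2(\Lambda_i)}^2\lesssim\ell\iint_{t<\ell}|\nabla U|^2\longrightarrow0 .
\]
For $j\ge1$ we have $U_j-U_{j-1}=\sum c_p\phi_p$, summed over level $j$, with $c_p=a_p-U_{j-1}(s_p)$. The value $U_{j-1}(s_p)$ is a convex combination of means belonging to nodes of level $j-1$ within distance $\ell_p$ of $s_p$, where a clamped end contributes zero. All these means are taken over rectangles contained in
\[
R_p=\{s\in\Lambda_i:\ |s-s_p|<3\ell_p\}\times(\ell_p/2,2\ell_p).
\]
If a clamped end is involved, then $U$ vanishes on one side of $R_p$. Poincar\'e's or Friedrichs' inequality now yields $c_p^2\lesssim\iint_{R_p}|\nabla U|^2$.

On $R_p$ we have $\ell_p+\eps_p+h_p\lesssim t+\eps(s)+h(s)$, and the rectangles $R_p$ have bounded overlap. So $\sum(\ell_p+\eps_p+h_p)c_p^2$ is bounded by a constant times \eqref{eq:U}. Finally, if $p\notin\PP$, then $\eta(s)<7\ell_p<14t$ on $R_p$. Thus $U=0$ on $R_p$, and $c_p=0$.
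\end{proof}

\section{Inversion of the multiplier block}\label{app:solver}

\paragraph{Removing the global terms.}
Split $Y_h$ into the subspace $Y_h^\circ$ of functions that vanish at the junctions and its $a_\odot$-orthogonal complement. The complement has one basis function per junction. At most two of these are nonzero on any vessel, and they are found by banded solves. Correspondingly $\mathsf P=\mathsf P_1+\mathsf U\mathsf M^{-1}\mathsf U^T$. The second term has rank at most $N_0$, and represents $V_{0,h}$ and this complement. The matrix $\mathsf U$ consists of the coarse coupling matrix and $O(N)$ further entries. The first term represents
\[
\norm{\mu}_w^2+c_h(\mu,\mu)+\norm{\mu}_{(Y_h^\circ)'}^2+\sum_{p\in\PP_h}\frac{(\mu,\phi_p)^2}{\ell_p+\eps_p},
\]
and does not couple different vessels. In view of the formula
\[
\mathsf P^{-1}=\mathsf P_1^{-1}-\mathsf P_1^{-1}\mathsf U(\mathsf M+\mathsf U^T\mathsf P_1^{-1}\mathsf U)^{-1}\mathsf U^T\mathsf P_1^{-1},
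\]
it suffices to invert $\mathsf P_1$ in linear time on one vessel.

\paragraph{A sparse system.}
The sum over $\PP_h$ is the maximum of $2(\mu,\sum c_p\phi_p)-\sum(\ell_p+\eps_p)c_p^2$ over all coefficients. Write $\phi_p=\sum_q\alpha_{pq}\phi_q$ for the expansion of $\phi_p$ in its at most three children on the next level. We make the unit triangular change of variables
\[
c_q=x_q-\sum_{p\in\PP_h}\alpha_{pq}x_p\qquad(q\in\PP_h).
\]
Then $\sum c_p\phi_p=\sum x_p\tilde\phi_p$, with the truncated hats $\tilde\phi_p=\sum_{q\notin\PP_h}\alpha_{pq}\phi_q$.

Children of nodes in $\PP$ lie in $\PP$. So if $\tilde\phi_p\ne0$, some child $q$ has $h_q>\ell_p/2$. Since $|h'|\le1/4$, it follows that $\ell_p/8\le h\le5\ell_p/4$ on $I_p\cap\Lambda$. These intervals $I_p$ therefore have bounded overlap.

The matrix $\mathsf P_1$ is thus a Schur complement of
\begin{equation}\label{eq:quasi}
\begin{pmatrix}\mathsf D&\mathsf B\\ \mathsf B^T&-\mathsf A\end{pmatrix}.
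\end{equation}
Here $\mathsf D$ represents $\norm{\cdot}_w^2+c_h$. The matrix $\mathsf A$ represents $\sum(\ell_p+\eps_p)c_p^2$ in the variables $x_p$, together with $a_\odot$ on $Y_h^\circ$. The matrix $\mathsf B$ pairs $Q_h$ with the $\tilde\phi_p$ and with $Y_h^\circ$. Both $\mathsf D$ and $\mathsf A$ are positive definite, so \eqref{eq:quasi} has an $LDL^T$ factorization in every symmetric ordering \cite{Vanderbei}.

Attach to each unknown a closed interval: the support of its basis function, or $\overline{I_p}$ for $x_p$. Call an unknown a \emph{leaf} if it belongs to $Q_h$ or $Y_h^\circ$, or if it is an $x_p$ with $\tilde\phi_p\ne0$. The intervals of the leaves have bounded overlap. Two unknowns are coupled only if their intervals meet and either both are leaves, or both are variables $x_p$ with levels differing by at most one.

\paragraph{Separators.}
We show that every sufficiently large set of $M$ unknowns splits as $Z_1\cup Z_0\cup Z_2$, with no coupling between $Z_1$ and $Z_2$, such that
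\[
\#Z_0\lesssim\log M,\qquad M/10\le\#Z_1,\ \#Z_2\le9M/10 .
\]
The argument adapts \cite{HarPeled}. Logarithmic separators are known for related hyperbolic graphs \cite{KB}.

Let $J$ be a shortest closed interval containing at least $M/10$ of the intervals, and let $d=|J|$. Call an unknown \emph{relevant} if it is a leaf or if its interval has length at most $4d$. Every interval of length $d/8$ contains a point that lies in only $O(\log M)$ relevant intervals. Indeed, the leaves contribute $O(1)$ at any point. The other relevant intervals of length at least $d/M$ belong to $O(\log M)$ levels. The remaining ones have total length at most $d$, so a random point lies in at most $8$ of them on average.

Choose such points $a_1$ and $a_3$ within $d/8$ to the left and to the right of $J$, and $a_2$ within $d/16$ of its midpoint. Let $Z_1$ consist of the unknowns whose intervals lie in $[a_1,a_3]$. Both $[a_1,a_2]$ and $[a_2,a_3]$ are shorter than $J$, so $M/10\le\#Z_1\le M/5+O(\log M)$. Let $Z_0$ consist of the other unknowns that are coupled to $Z_1$. Each of them is relevant, and its interval contains $a_1$ or $a_3$. So $\#Z_0\lesssim\log M$, and the remaining unknowns form $Z_2$.

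\paragraph{Operation count.}
We use generalized nested dissection \cite{LRT}. Give the highest available numbers to the unnumbered unknowns of $Z_0$, and recurse on $Z_0\cup Z_1$ and $Z_0\cup Z_2$ until the sets have bounded size. In a terminal set, all unknowns count as its separator.

Let $M_v$ be the size of the set at a vertex $v$ of the recursion tree, and let $B_v$ be its part that was numbered earlier. An unknown numbered at $v$ is coupled, at the time of its elimination, only to the separator of $v$ and to $B_v$. The cost is therefore
\[
\lesssim\sum_v\log M_v\,(\log M_v+\#B_v)^2 .
\]
Assign each element of $B_v$ to the last ancestor $u$ of $v$ whose separator contains it. For fixed $u$, each of the $O(\log M_u)$ elements of its separator is assigned to $u$ along two descending paths, of length $O(\log M_u)$. At any $v$ below $u$, only $O(\log^2M_u)$ elements of $B_v$ are assigned to $u$ or to later ancestors. We charge each pair of elements of $B_v$ to the one with the earlier ancestor. The total cost is then $\lesssim\sum_u\log^5(2+M_u)$.

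The two children of a vertex of size $M$ have sizes between $M/10$ and $19M/20$, with sum at most $M+O(\log M)$. Induction with a bound of the form $C_1M-C_2\sqrt M$ shows that the last sum is $O(N)$. The factors then have $O(N)$ nonzero entries, so each solve also costs $O(N)$ operations. This completes the proof of Theorem \ref{thm:prec}. \qed

\end{document}
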